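# Tangents and medians: a one-page proof that networks with two nonlinear layers are learnable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel and Klivans proved that a layer of sigmoids feeding into a known monotone Lipschitz unit can be learned in polynomial time under every distribution on the unit sphere. We give a self-contained proof in three short steps. The functions tan and tanh have the same Taylor coefficients up to sign, so the hidden layer is exactly linear in the features of a tangent kernel. The perceptron identity bounds the expected total error of a run of online updates. A counting argument then shows that the pointwise median of all iterates is accurate with high probability. The proof needs no polynomial approximation, generalization bound, martingale inequality, projection or validation set. It gives sample complexity $O(kL^2\varepsilon^{-2}\log(1/\delta))$, which is optimal among dimension-free bounds at constant confidence.

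## 1. The theorem and earlier proofs

Let $\sigma(z)=1/(1+e^{-z})$, and let $u:\mathbb R\to[0,1]$ be a known nondecreasing $L$-Lipschitz function. The learner receives independent examples $(x,y)\in\mathbb R^n\times[0,1]$ from an arbitrary distribution satisfying $\|x\|\le1$ and

$$
\mathbb E[y\mid x]=u(f(x)),\qquad f(x)=\sum_{i=1}^k b_i\,\sigma(a_i\cdot x),\qquad \|a_i\|\le1,\quad \sum_i|b_i|\le A .
$$

The weights are unknown, and the bounds $A,L>0$ are known. For a function $g$, write

$$
R(g)=\mathbb E_x\big[(u(g(x))-u(f(x)))^2\big].
$$

**Theorem 1.** *Let $\varepsilon,\delta\in(0,1)$. There is a deterministic algorithm that uses*

$$
m=4\,\lceil\log_2(1/\delta)\rceil\,\big\lceil(128LA/\varepsilon)^2\big\rceil
$$

*examples and outputs a hypothesis $u\circ F$ such that $R(F)\le\varepsilon$ with probability at least $1-\delta$. Training and evaluation take time polynomial in $m$ and $n$.*

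The main result of Goel and Klivans [GK, Theorem 4] is the case $\|x\|=\|a_i\|=\|b\|_2=1$, with $m=(kL/\varepsilon)^{O(1)}\log(1/\delta)$. It follows by taking $A=\sqrt k$.

### Earlier proofs

The proof in [GK] has four parts:

1. It approximates the sigmoid by a polynomial with controlled coefficients, citing [GKKT], which builds on [SSS].
2. It extends the analysis of GLM-tron [KS, KKKS] to a kernel algorithm, Alphatron, that tolerates the approximation error.
3. It passes from the sample to the distribution by Hoeffding's inequality in Hilbert space, Rademacher complexity and the contraction lemma.
4. It selects an iterate on held-out data.

Parts 2–4 have shorter known alternatives. GLM-tron is gradient descent on a convex matching loss [AHW, HKW], so the general theory of convex learning applies; see [Ka, GGKS]. The shortest high-probability analysis I know is that of Foster and Rakhlin [FR, Appendix B.2.1], which uses projected online gradient descent and the Azuma–Hoeffding inequality. To obtain the network theorem from it, one adds an online-to-batch conversion [CCG] and an embedding of the sigmoid.

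For part 1, there are general results that embed a power series in a kernel space once its coefficients have been estimated [SSS, Lemma 1; ADJ+]. These tools could also be combined to give the rate in Theorem 1, although I have not found this written down.

### What is new

The contribution is the proof in Section 2. It keeps the perceptron calculation common to [GK] and [FR] and replaces the rest.

| Task | [GK] | Route through [FR] | This paper |
|---|---|---|---|
| Linearize the hidden layer | polynomial approximation | approximation or coefficient estimates | flip signs |
| Keep iterates bounded | induction and vector concentration | projection | not needed |
| Bound the true error with high probability | Rademacher complexity and contraction | martingale concentration | Markov's inequality and counting |
| Choose the output | validation set | online-to-batch conversion | the same counting step |

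Both replacements adapt classical ideas. The sign flip is the device Krivine [Kr] applied to sin and sinh in his proof of Grothendieck's inequality. Taking absolute values of Taylor coefficients also appears in [ADJ+], as a complexity measure. Boosting confidence by medians goes back to [NY, JVV]. Here the median is taken pointwise over all iterates of all runs, so no good run or good iterate ever has to be identified.

Sections 3 and 4 are not needed for Theorem 1. Section 3 shows that the same argument improves the general kernel guarantee of [GK]. Section 4 proves a matching lower bound.

## 2. Proof of Theorem 1

### The algorithm

Put

$$
\kappa(z)=\tfrac12\big(1+\tan\tfrac z2\big),\qquad K(x,x')=\kappa(x\cdot x'),
$$

$$
T=\big\lceil(128LA/\varepsilon)^2\big\rceil,\qquad \eta=A/\sqrt T,\qquad s=\lceil\log_2(1/\delta)\rceil .
$$

A *run* starts from $g_1=0$, takes $T$ fresh examples $(x_t,y_t)$, and sets

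$$
r_t=y_t-u(g_t(x_t)),\qquad g_{t+1}=g_t+\eta\,r_t\,K(x_t,\cdot).
$$

Its *iterates* are $g_1,\dots,g_T$. Perform $4s$ independent runs. Let $F(x)$ be the lower median of the values at $x$ of all $4sT$ iterates.

Training takes at most $mT$ kernel evaluations. Evaluating $F(x)$ takes at most $m$, because the iterates of a run are the partial sums of a single sum.

### Step 1. The hidden layer is linear in the features of $K$

The Taylor series of $\tan z$ converges for $|z|<\pi/2$. Its coefficients are nonnegative, since $\tan'=1+\tan^2$ and $\tan0=0$. The series of $\tanh z=-i\tan(iz)$ has the same coefficients up to sign. Since $\sigma(z)=\frac12(1+\tanh\frac z2)$, for $|z|\le1$ we have

$$
\kappa(z)=\sum_{j\ge0}\kappa_jz^j,\qquad \sigma(z)=\sum_{j\ge0}\omega_j\kappa_jz^j,\qquad \kappa_j\ge0,\quad \omega_j\in\{\pm1\}.
$$

For $x$ in the unit ball, define two vectors in the Hilbert space $\bigoplus_{j\ge0}(\mathbb R^n)^{\otimes j}$:

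$$
\psi(x)=\big(\sqrt{\kappa_j}\,x^{\otimes j}\big)_{j\ge0},\qquad \psi^*(x)=\big(\omega_j\sqrt{\kappa_j}\,x^{\otimes j}\big)_{j\ge0}.
$$

Because $\langle a^{\otimes j},x^{\otimes j}\rangle=(a\cdot x)^j$, both vectors have squared norm $\kappa(\|x\|^2)\le\kappa(1)<1$, and

$$
\langle\psi(a),\psi(x)\rangle=K(a,x),\qquad \langle\psi^*(a),\psi(x)\rangle=\sigma(a\cdot x).
$$

Hence $f(x)=\langle v,\psi(x)\rangle$, where $v=\sum_ib_i\psi^*(a_i)$ has norm at most $A$.

### Step 2. A run has small total error in expectation

We have $g_t=\langle w_t,\psi(\cdot)\rangle$, where $w_1=0$ and $w_{t+1}=w_t+\eta r_t\psi(x_t)$. Expanding the square and using $|r_t|\le1$ gives

$$
\|w_{t+1}-v\|^2\le\|w_t-v\|^2-2\eta\,r_t\big(f(x_t)-g_t(x_t)\big)+\eta^2. \tag{1}
$$

Given $x_t$ and the earlier examples, $r_t$ has mean $u(f(x_t))-u(g_t(x_t))$. Since $u$ is nondecreasing and $L$-Lipschitz,

$$
(u(z)-u(z'))(z-z')\ge(u(z)-u(z'))^2/L\qquad\text{for all }z,z'. \tag{2}
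$$

As $x_t$ is independent of $g_t$, it follows that $\mathbb E[r_t(f(x_t)-g_t(x_t))]\ge\mathbb E R(g_t)/L$. Take expectations in (1) and sum over $t$:

$$
\mathbb E\sum_{t=1}^TR(g_t)\le\frac L{2\eta}\,(A^2+\eta^2T)=LA\sqrt T\le\frac{\varepsilon T}{128}. \tag{3}
$$

### Step 3. The median is accurate

Call a run *good* if $\sum_tR(g_t)\le\varepsilon T/4$, and *bad* otherwise. By (3) and Markov's inequality, each run is bad with probability at most $1/32$. The runs are independent, so the probability that at least $s$ are bad is at most

$$
\binom{4s}{s}32^{-s}\le2^{4s}\,32^{-s}=2^{-s}\le\delta .
$$

Suppose fewer than $s$ runs are bad, and fix $x$. If $F(x)\ge f(x)$, consider the iterates with $g(x)\ge F(x)$. Otherwise consider those with $g(x)\le F(x)$. In either case there are at least $2sT$ of them, and at least $sT$ belong to good runs. Since $u$ is monotone, each has error at $x$ at least that of $F$. Therefore

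$$
sT\,\big(u(F(x))-u(f(x))\big)^2\le\sum_{\text{good runs}}\ \sum_{t=1}^T\big(u(g_t(x))-u(f(x))\big)^2 .
$$

Averaging over $x$ gives $sT\,R(F)\le4s\cdot\varepsilon T/4$, that is, $R(F)\le\varepsilon$. ∎

### Two remarks on implementation

**Precision.** We counted real arithmetic operations and evaluations of $u$ and $K$, as [GK] do. Exact values are unnecessary. Suppose the stored number $r_t\in[-1,1]$ is within $1/(4T)$ of $y_t-u(g_t(x_t))$, where $g_t$ is the function defined by the earlier stored numbers. Since $\|w_t-v\|\le A+\eta T\le2\eta T$, this adds at most $\eta^2$ to each step of the estimate, which multiplies the bound (3) by at most $3/2$. So inverse-polynomial accuracy suffices, after increasing $T$ by a constant factor.

**A single kernel expansion.** Alphatron outputs $u\circ g$ with $g$ a single kernel expansion, whose monomial coefficients can be read off. This is not part of the theorem, but it is easily recovered. A good run contains an iterate with $R(g)\le\varepsilon/4$, and $\mathbb E(y-u(g(x)))^2-R(g)$ does not depend on $g$. Choose the iterate with least squared loss on $O(\varepsilon^{-2}\log(m/\delta))$ fresh examples. By Hoeffding's inequality and a union bound, it has $R(g)\le\varepsilon$ with overall probability at least $1-2\delta$.

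## 3. General kernels, misspecification and unbounded labels

Step 3 uses only the bound (3), the independence of the runs and the monotonicity of $u$. It needs no boundedness. The argument therefore extends to noise of finite variance and to unbounded output units such as the ReLU.

**Theorem 2.** *Let $K$ be any kernel whose feature map satisfies $\|\psi(x)\|\le1$. Let $u:\mathbb R\to\mathbb R$ be nondecreasing and $L$-Lipschitz. Suppose $\mathbb E[y\mid x]=u(f(x))$, where*

$$
f=\langle v,\psi\rangle+\xi,\qquad \|v\|\le B,\qquad \mathbb E\,\xi(x)^2\le\gamma,\qquad \mathbb E\,(y-u(f(x)))^2\le V,
$$

*and $B>0$. Run the algorithm with this kernel, $s=\lceil\log_2(1/\delta)\rceil$, any $T\ge1$ and any $0<\eta\le1/(2L)$. Then with probability at least $1-\delta$,*

$$
R(F)\le256\Big(L^2\gamma+\frac{LB^2}{\eta T}+L\eta V\Big).
$$

**Proof.** Fix $g=\langle w,\psi\rangle$ and put $e=u(f)-u(g)$. By (2) and the AM–GM inequality,

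$$
e\,\langle v-w,\psi\rangle=e\,(f-g)-e\,\xi\ge\frac{e^2}{L}-e\,\xi\ge\frac{e^2}{2L}-\frac{L\xi^2}2 .
$$

Also $\mathbb E(y-u(g(x)))^2\le V+R(g)$. Expanding the square as in Step 2 now gives

$$
\mathbb E\|w_{t+1}-v\|^2\le\mathbb E\|w_t-v\|^2-\Big(\frac\eta L-\eta^2\Big)\mathbb ER(g_t)+\eta L\gamma+\eta^2V .
$$

All terms are finite by induction, because $|e|\le L(\|w-v\|+|\xi|)$. Since $\eta/L-\eta^2\ge\eta/(2L)$, summing yields

$$
\mathbb E\sum_{t=1}^TR(g_t)\le2T\Big(L^2\gamma+\frac{LB^2}{\eta T}+L\eta V\Big).
$$

This is (3) with $\varepsilon$ equal to the claimed bound. Apply Step 3. ∎

For comparison, Theorem 1 of [GK] also assumes that $y$ and $u$ take values in $[0,1]$ and that $|\xi|\le M$. It bounds the error of Alphatron on $m$ examples by

$$
O\Big(L\sqrt\gamma+LM\big(\tfrac{\log(1/\delta)}m\big)^{1/4}+LB\sqrt{\tfrac{\log(1/\delta)}m}\Big).
$$

In that setting, with $\delta\le1/2$, take $V=1$, $T=\lceil m/(4s)\rceil$ and $\eta=\min\{B/\sqrt T,\,1/(2L)\}$. The last example of a run never affects $F$, so only $4s(T-1)<m$ examples are needed. We obtain

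$$
R(F)\le256L^2\gamma+512LB/\sqrt T .
$$

This follows from Theorem 2 when $\eta=B/\sqrt T$, and from $R(F)\le1$ otherwise. Using $R(F)\le1$ once more,

$$
R(F)=O\Big(\min\{1,L^2\gamma\}+LB\sqrt{\tfrac{\log(1/\delta)}m}\Big).
$$

Since $\min\{1,L^2\gamma\}\le L\sqrt\gamma$, our algorithm attains the guarantee proved for Alphatron, with a smaller misspecification term and no dependence on $M$. We make no new claim about the batch algorithm Alphatron itself.

## 4. The sample bound is tight

The following is a standard application of Assouad's method [Ts, Chapter 2].

**Proposition 3.** *Let $k\ge1$, $L\ge1$, $0<\varepsilon\le1/800$ and $n=\lfloor kL^2/(400\varepsilon)\rfloor$. There is a nondecreasing $L$-Lipschitz $u:\mathbb R\to[0,1]$ with the following property. Any learner that achieves squared error at most $\varepsilon$ with probability at least $7/8$ on every instance with $\|x\|=\|a_i\|=\|b\|_2=1$ needs $\Omega(kL^2/\varepsilon^2)$ examples.*

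**Proof.** Let $u(z)$ be $\frac12+L(z-\sqrt k/2)$, clipped to $[0,1]$. Let $x$ be uniform on the standard basis $e_1,\dots,e_n$, and let $y\in\{0,1\}$. For uniformly random $\tau\in\{\pm1\}^n$, take $a_i=\tau/\sqrt n$ and $b_i=1/\sqrt k$ for all $i$. Put

$$
\Delta=L\sqrt k\,\big(\sigma(1/\sqrt n)-\tfrac12\big).
$$

We have $z/5\le\sigma(z)-\frac12\le z/4$ on $[0,1]$, and $kL^2/(800\varepsilon)\le n\le kL^2/(400\varepsilon)$. Hence $16\varepsilon\le\Delta^2\le50\varepsilon\le1/16$. In particular no clipping occurs, and $\mathbb E[y\mid x=e_j]=\frac12+\tau_j\Delta$.

If two sign vectors differ in one coordinate, the Kullback–Leibler divergence between the corresponding laws of $m$ examples is at most

$$
\frac mn\cdot\frac{4\Delta^2}{1/4-\Delta^2}\le\frac{22\,m\Delta^2}n .
$$

Suppose $m\le n/(44\Delta^2)$. By Pinsker's inequality, the two laws are at total variation distance at most $1/2$. So any guess of $\tau_j$ is wrong with probability at least $1/4$.

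Given the learner's hypothesis $h$, guess $\tau_j=1$ exactly when $h(e_j)\ge1/2$. Let $W$ be the fraction of wrong guesses, so that $\mathbb EW\ge1/4$. The squared error of $h$ is at least $\Delta^2W\ge16\varepsilon W$. The learner's guarantee therefore gives $\mathbb EW\le1/16+1/8<1/4$, a contradiction. Thus

$$
m>\frac n{44\Delta^2}\ge\frac{kL^2}{800\cdot44\cdot50\,\varepsilon^2}.\qquad∎
$$

## References

- **[ADJ+]** A. Agarwala, A. Das, B. Juba, R. Panigrahy, V. Sharan, X. Wang, Q. Zhang. One network fits all? Modular versus monolithic task formulations in neural networks. ICLR 2021. arXiv:2103.15261.
- **[AHW]** P. Auer, M. Herbster, M. Warmuth. Exponentially many local minima for single neurons. NIPS 1995.
- **[CCG]** N. Cesa-Bianchi, A. Conconi, C. Gentile. On the generalization ability of on-line learning algorithms. *IEEE Trans. Inform. Theory* 50, 2004.
- **[FR]** D. Foster, A. Rakhlin. Beyond UCB: Optimal and efficient contextual bandits with regression oracles. ICML 2020. arXiv:2002.04926.
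- **[GGKS]** A. Gollakota, P. Gopalan, A. Klivans, K. Stavropoulos. Agnostically learning single-index models using omnipredictors. NeurIPS 2023. arXiv:2306.10615.
- **[GK]** S. Goel, A. Klivans. Learning neural networks with two nonlinear layers in polynomial time. COLT 2019. arXiv:1709.06010, whose numbering we use.
- **[GKKT]** S. Goel, V. Kanade, A. Klivans, J. Thaler. Reliably learning the ReLU in polynomial time. COLT 2017.
- **[HKW]** D. Helmbold, J. Kivinen, M. Warmuth. Relative loss bounds for single neurons. *IEEE Trans. Neural Networks* 10, 1999.
- **[JVV]** M. Jerrum, L. Valiant, V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43, 1986.
- **[Ka]** V. Kanade. Learning real-valued functions. Lecture 8 of *Computational Learning Theory*, University of Oxford, 2018.
- **[KKKS]** S. Kakade, A. Kalai, V. Kanade, O. Shamir. Efficient learning of generalized linear and single index models with isotonic regression. NIPS 2011. arXiv:1104.2018.
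- **[Kr]** J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sphères. *Adv. Math.* 31, 1979.
- **[KS]** A. Kalai, R. Sastry. The Isotron algorithm: High-dimensional isotonic regression. COLT 2009.
- **[NY]** A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization.* Wiley, 1983.
- **[SSS]** S. Shalev-Shwartz, O. Shamir, K. Sridharan. Learning kernel-based halfspaces with the zero-one loss. COLT 2010. arXiv:1005.3681.
- **[Ts]** A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
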